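\documentclass[10pt]{article}
\usepackage[letterpaper,hmargin=1.4in,vmargin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\title{Pinning Balloons One at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Halupczok and Schulz proved that $n$ disks of arbitrary radii can be centered on $n$ equally spaced rays, one on each ray, such that no disk overlaps another disk or the segment joining another disk to the origin, and such that all disks stay within distance twice the sum of the radii from the origin. The factor two is optimal. We give a short proof of this theorem. The disks are placed from the largest to the smallest. Each takes the middle ray of a largest gap, and its center is closer to the origin than that of its predecessor by the radius of the predecessor. The layout is computed with $O(n)$ operations.

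The same argument handles layouts with one or two unused rays. As an application we draw unordered trees with straight edges of length at least 1 and perfect angular resolution inside a disk of radius $n^{2.53}$. The bound of Halupczok and Schulz was $n^{3.0367}$.
\end{abstract}

\section{Introduction}

A tree is often drawn recursively: every subtree is enclosed in a disk, and the disks are grouped around their common parent. The drawing has \emph{perfect angular resolution} if consecutive edges at every node $v$ form an angle of $2\pi/\deg(v)$. This requirement fixes the directions in which the disks are placed. What remains to be chosen is which disk gets which direction, and how far out it goes.

Formally, we are given disks $B_1,\dots,B_n$, called \emph{balloons}, with radii $r_1,\dots,r_n>0$, and $n$ rays from the origin with consecutive angles $2\pi/n$. A \emph{layout} puts the center of every balloon on a ray of its own. The segment from the origin to the center of a balloon is its \emph{spoke}. We require that the interior of each balloon contains neither the origin, nor a point of another balloon, nor a point of another balloon's spoke. The \emph{radius} of a layout is the radius of the smallest disk around the origin that covers it.

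\paragraph{Results.}
We give a new proof of the theorem of Halupczok and Schulz~\cite{HS} that there is always a layout of radius at most $2\sum_i r_i$ (Theorem~\ref{thm:main}). The proof is contained in Section~\ref{sec:basic}. It needs only the pigeonhole principle, the law of cosines, and the concavity of the sine.

The later sections recover the other theorems of~\cite{HS}. Section~\ref{sec:free} treats one or two unused rays, Section~\ref{sec:trees} gives the tree drawing with an improved exponent, and Section~\ref{sec:remarks} shows that linear time suffices even for unsorted radii.

\paragraph{Related work.}
Duncan et al.~\cite{D} met the problem while drawing unordered trees with perfect angular resolution. They achieved the factor 4 for balloons and the radius $2n^4$ for trees. The only proof of the factor 2 that we know is the one in~\cite{HS}. It works from the inside out, in rounds that each fill about half of the remaining rays. It maintains an invariant on the angles between these rays, distinguishes wedge layers from contact layers, and treats the last layer separately. An exchange argument then identifies the worst radii, and the resulting expressions are estimated by computer algebra.

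From~\cite{HS} we keep the principle that larger balloons lie farther out, on rays that are more widely spaced. Our algorithm is a different one: it has no rounds, and the distances are given by a formula. The rule for choosing the rays is the well-known farthest-first traversal, see Gonzalez~\cite{G}. The framework for drawing trees is due to Duncan et al.

\paragraph{Conventions.}
We scale so that $r_1+\dots+r_n=1$. Except in Section~\ref{sec:remarks} we assume $r_1\ge\dots\ge r_n$, which reverses the numbering of~\cite{HS}. The angle between two rays is measured in $[0,\pi]$. By concavity,
\begin{equation}\label{eq:sin}
\sin(\lambda x)\ge\lambda\sin x\qquad\text{for $0\le\lambda\le1$ and $0\le x\le\pi$.}
\end{equation}

\section{The strategy}\label{sec:basic}

\subsection{Choosing the rays}

Suppose that $m\ge1$ out of $N$ equally spaced rays are taken. They cut the plane into $m$ sectors, which we call \emph{gaps}. The \emph{size} of a gap is its opening angle in units of $2\pi/N$. The \emph{middle ray} of a gap of size $g$ lies $\lfloor g/2\rfloor$ units from one of its sides.

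\begin{lem}\label{lem:gap}
If $m<N$, then the middle ray of a largest gap forms an angle of at least $2\pi/(3m)$ with every taken ray.
\end{lem}
\begin{proof}
A largest gap has size $g\ge N/m>1$. Since $g\ge2$, its middle ray is at least $\lfloor g/2\rfloor\ge g/3\ge N/(3m)$ units away from both sides.
\end{proof}

\subsection{Placing the balloons}

The whole algorithm is the following.

\begin{quote}
\textbf{Algorithm 1.} Take any ray as $s_1$. For $k=2,\dots,n$ take the middle ray of a largest gap as $s_k$. Put the center $c_k$ of $B_k$ on $s_k$ at distance $d_k$ from the origin, where
\[
d_1=2-r_1\qquad\text{and}\qquad d_{k+1}=d_k-r_k.
\]
\end{quote}

Since $2\ge2(r_1+\dots+r_k)$, we have
\begin{equation}\label{eq:d}
d_k=2-r_1-(r_1+\dots+r_{k-1})\ \ge\ (r_2+\dots+r_k)+r_k\ \ge\ k\,r_k.
\end{equation}

\subsection{Quality of the strategy}

\begin{thm}[Halupczok and Schulz]\label{thm:main}
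All sets of balloons whose radii sum to one have a layout of radius at most two. The constant two is best possible.
\end{thm}
\begin{proof}
We use Algorithm~1. The radius is $\max_k(d_k+r_k)=d_1+r_1=2$, and by~\eqref{eq:d} no balloon has the origin in its interior. Fix $j<k$, and let $\theta$ be the angle between $s_j$ and $s_k$. Lemma~\ref{lem:gap} gives $\theta\ge2\pi/(3(k-1))$.

\smallskip\noindent
(a) \emph{The spoke of $B_k$ avoids the interior of $B_j$.} Indeed, its length is $d_k\le d_j-r_j$.

\smallskip\noindent
(b) \emph{The ray $s_j$ avoids the interior of $B_k$.} By~\eqref{eq:sin} and~\eqref{eq:d}, its distance from $c_k$ is
\[
d_k\sin\min\{\theta,\pi/2\}\ \ge\ d_k\sin\frac{\pi}{2k}\ \ge\ \frac{d_k}{k}\ \ge\ r_k.
\]

\noindent
(c) \emph{If $k\ge j+2$, then $B_j$ and $B_k$ have disjoint interiors.} Indeed, $d_j-d_k\ge r_j+r_{j+1}\ge r_j+r_k$.

\smallskip\noindent
(d) \emph{If $k=j+1$, then $B_j$ and $B_k$ have disjoint interiors.} The law of cosines says that $|c_j-c_k|^2=(d_j-d_k)^2+4d_jd_k\sin^2(\theta/2)$. As $d_j-d_k\ge r_j$, this is at least $(r_j+r_k)^2$ provided that
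\begin{equation}\label{eq:pair}
4d_jd_k\sin^2(\theta/2)\ \ge\ r_k(2r_j+r_k).
\end{equation}
By~\eqref{eq:sin} we have $\sin(\theta/2)\ge\sin(\pi/(3j))\ge\sqrt3/(2j)$, and by~\eqref{eq:d} we have $d_jd_k\ge j^2r_jr_k$. So the left side of~\eqref{eq:pair} is at least $3r_jr_k\ge r_k(2r_j+r_k)$.

\smallskip
Thus we have a layout. Conversely, every layout has radius at least $2r_1$, because the origin is not interior to $B_1$. For each $n$ the radius $r_1$ can be arbitrarily close to one.
\end{proof}

\section{Free spokes}\label{sec:free}

For tree drawings we have to reserve some directions for other edges. We therefore consider $N=n+f$ equally spaced rays with $f\in\{1,2\}$. The $f$ rays without a balloon are called \emph{free}, and they must avoid the interiors of all balloons. Let
\[
\kappa:=1+\frac1{\sin(2\pi/5)}=1+\sqrt{2-2/\sqrt5}<2.06.
\]
The next theorem contains Theorems~2 and~3 of~\cite{HS}, where it is also observed that $\kappa$ cannot be lowered for five rays.

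\begin{thm}\label{thm:free}
For $f=1$ there is a layout of radius at most two. For $f=2$ there is a layout in which the free rays form an angle of at least $2\pi/3$, and whose radius is at most two if $N\ne5$, and at most $\kappa$ if $N=5$.
\end{thm}
\begin{proof}
Number the rays cyclically modulo $N$ and let $s_1$ be ray $0$. If $f=1$, the free ray is $\lfloor N/2\rfloor$. If $f=2$, the free rays are $\pm\lfloor N/3\rfloor$. They form an angle of at least $2\pi/3$ because $N/6\le\lfloor N/3\rfloor\le N/3$. Count the free rays as taken and continue with Algorithm~1. If $f=2$, the gap between the two free rays is a largest one, and we use it for $s_2$.

The angle between $s_1$ and a free ray is at least $\pi/2$, so that $B_1$ does not obstruct this ray. The only exception is $f=2$, $N=5$, where the angle is $2\pi/5$. In this case we increase $d_1$ to $\max\{2-r_1,\,r_1/\sin(2\pi/5)\}$ and keep all other distances. Then $B_1$ clears the free rays, and the radius is at most $\max\{2,\kappa r_1\}\le\kappa$. The remaining checks use only lower bounds on $d_1$.

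Steps (a) and (c) do not involve angles and remain valid. For (b) and (d) let $k\ge2$, and let $\theta$ be the angle between $s_k$ and a ray that is free or was taken earlier. There are at most $k+1$ such rays, so $\theta\ge2\pi/(3(k+1))$ by Lemma~\ref{lem:gap}. From~\eqref{eq:sin} with $\lambda=2/(k+1)$ we get
\begin{equation}\label{eq:free}
\sin\min\{\theta,\pi/2\}\ge\frac{\sqrt3}{k+1}\qquad\text{and}\qquad\sin(\theta/2)\ge\frac1{k+1}.
\end{equation}
Since $\sqrt3/(k+1)\ge1/k$, step (b) goes through, also for the free rays.

For (d) let $j=k-1$, $a=r_j$ and $b=r_k$. By~\eqref{eq:d},
\[
d_k\ge(k-2)a+2b\qquad\text{and}\qquad d_j\ge(k-1)a+2b.
\]
If $k=2$, then $\theta\ge\pi/3$. For $f=1$ this is Lemma~\ref{lem:gap}, and for $f=2$ it holds because $s_2$ lies beyond the free rays. So the left side of~\eqref{eq:pair} is at least $2b(a+2b)\ge b(2a+b)$. If $k\ge3$, then $a\ge b$ yields $d_k\ge\frac{k+1}4(a+2b)$ and $d_j\ge\frac{k+1}2(a+b)$. By~\eqref{eq:free} the left side of~\eqref{eq:pair} is then at least $\frac12(a+b)(a+2b)\ge b(2a+b)$.
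\end{proof}

\section{Drawing unordered trees with perfect angles}\label{sec:trees}

As in~\cite{D,HS}, we build a balloon layout at every node of a heavy path and then string these layouts together. The second step is a variant of~\cite[Lemma~3]{D}, whose reflection rule we reuse. That lemma has the factor 2 in place of our $4/\sqrt3$. The larger factor is enough for us and has a short proof.

\begin{lem}\label{lem:chain}
For $i=1,\dots,m$ let $G_i$ be a plane drawing inside the open disk of radius $\rho_i$ around one of its nodes $v_i$. Suppose that a \emph{backward ray} and, if $i<m$, a \emph{forward ray} start at $v_i$, meet $G_i$ only in $v_i$, and form an angle of at least $2\pi/3$. Then congruent copies of the $G_i$ can be placed such that
\begin{enumerate}
\item[(1)] each segment $v_iv_{i+1}$ follows the forward ray of $v_i$ and the backward ray of $v_{i+1}$, and has length at least $\rho_i+\rho_{i+1}$,
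\item[(2)] the $G_i$ and these segments form a plane drawing that meets the backward ray of $v_1$ only in $v_1$,
\item[(3)] this drawing lies in the open disk of radius $\frac4{\sqrt3}\sum_i\rho_i$ around $v_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K$ be the convex cone of vectors within angle $\pi/3$ of the positive $x$-axis. Let $F(p)$ be the larger of the inner products of $p$ with the two unit vectors at angles $\pm\pi/6$. The function $F$ is 1-Lipschitz, it does not decrease in any direction of $K$, and $F(p)\ge\frac{\sqrt3}2|p|$ for $p\in K$.

Put $v_1$ at the origin with its backward ray along the negative $x$-axis. At every $v_i$ the path turns by at most $\pi/3$, and by reflecting $G_i$ we can choose the side of the turn. We always turn towards the direction of the positive $x$-axis, to either side if we already have this direction. This keeps all forward directions in $K$, and hence all $v_i$ in $K$. We choose $v_{i+1}$ on the forward ray of $v_i$ such that
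\[
F(v_{i+1})=F(v_i)+\rho_i+\rho_{i+1},
\]
which is possible since $F$ tends to infinity along this ray. Then we rotate $G_{i+1}$ so that its backward ray points to $v_i$. The Lipschitz property gives (1).

On $G_i$ the values of $F$ differ from $F(v_i)$ by less than $\rho_i$, so the $G_i$ are pairwise disjoint. On $v_iv_{i+1}$ the values lie between $F(v_i)$ and $F(v_{i+1})$. Hence this segment misses every $G_l$ with $l\ne i,i+1$, and by (1) it meets $G_i$ and $G_{i+1}$ only in its endpoints. On the backward ray of $v_1$ we have $F\le0$, so this ray misses $G_2,\dots,G_m$. The ray and the segments form a strictly $x$-monotone curve, and (2) follows. Finally, $|v_i|+\rho_i\le\frac2{\sqrt3}(F(v_i)+\rho_i)\le\frac4{\sqrt3}\sum_l\rho_l$, which proves (3).
\end{proof}

\begin{thm}\label{thm:tree}
Let $\gamma=\log_2(1+4\kappa/\sqrt3)<2.53$. Every unordered tree with $n$ nodes has a plane straight-line drawing with perfect angular resolution and edges of length at least 1 that lies in a disk of radius $n^\gamma$.
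\end{thm}
\begin{proof}
We show by induction that every rooted tree has such a drawing inside the open disk of radius $n^\gamma$ around its root, where one extra \emph{parent ray} starts at the root, meets the drawing nowhere else, and counts as an edge for the angles. The theorem follows by rooting the tree at a leaf and deleting this ray.

Let $n_v$ be the number of nodes in the subtree of $v$. Let $v_1,\dots,v_m$ be the \emph{heavy path}, which leads from the root to a leaf and always proceeds to a child with a largest subtree. For $i<m$ let $L_i$ be the set of children of $v_i$ other than $v_{i+1}$, and put
\[
\rho_i=\kappa\Bigl(1+\sum_{w\in L_i}n_w^\gamma\Bigr).
\]
By induction the subtree of each $w\in L_i$ is drawn inside a balloon of radius $n_w^\gamma$. We arrange these balloons around $v_i$ by Theorem~\ref{thm:free} with $f=2$, and rotate each of them so that its parent ray points to $v_i$. If $L_i$ is empty, we simply take two opposite free rays. The spokes become edges, and they have length at least $n_w^\gamma\ge1$. This gives a plane drawing $G_i$ inside the open disk of radius $\rho_i$ around $v_i$. Its free rays serve as backward and forward ray. Let $G_m$ be the single node $v_m$, with $\rho_m=1/4$.

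Lemma~\ref{lem:chain} now yields a drawing with perfect angles, edges of length at least 1, and a parent ray. It remains to show that $\frac4{\sqrt3}\sum_i\rho_i\le n^\gamma$. Since $(a+b)^\gamma-a^\gamma$ increases with $a$, we have
\[
(a+b)^\gamma\ge a^\gamma+(2^\gamma-1)\,b^\gamma\qquad\text{for }a\ge b>0.
\]
For $i<m$ we obtain $n_{v_i}$ from $n_{v_{i+1}}$ by adding the number $1$ and the numbers $n_w$ with $w\in L_i$. None of them exceeds $n_{v_{i+1}}$. Adding them one at a time gives
\[
n_{v_i}^\gamma-n_{v_{i+1}}^\gamma\ \ge\ (2^\gamma-1)\Bigl(1+\sum_{w\in L_i}n_w^\gamma\Bigr)=\frac4{\sqrt3}\,\rho_i.
\]
We sum over $i<m$ and add $n_{v_m}^\gamma=1\ge\frac4{\sqrt3}\rho_m$ to finish the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For sorted radii, Algorithm~1 takes $O(n)$ operations. We keep the gaps in buckets indexed by their sizes. The largest size never increases, so one downward pass through the buckets finds all the rays. The distances need one subtraction each.

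Halupczok and Schulz noted that their algorithm needs only a partial ordering of the radii, which can be found in linear time. The same is true here.

\begin{lem}\label{lem:linear}
Layouts as in Theorems~\ref{thm:main} and~\ref{thm:free} can be computed from unsorted radii with $O(n)$ operations.
\end{lem}
\begin{proof}
Call an index $p\le n$ a \emph{pivot} if $p\le100$ or $p=\lfloor1.1^t\rfloor$ for an integer $t\ge0$. We permute the balloons such that $r_i\ge r_p\ge r_l$ whenever $p$ is a pivot and $i<p<l$. To do so we go through the pivots in decreasing order and apply linear-time selection~\cite{B} to the entries in front of the previous pivot, starting with the whole list. The pivots sum to $O(n)$, so this takes linear time. Then we place the balloons as before.

Since $r_1$ is still the largest radius, the bound on the radius of the layout remains valid. Step (a) and the first inequality in~\eqref{eq:d} hold for every order. For $k\le100$ we have $r_1\ge\dots\ge r_k$, which is all that (b)--(d) use.

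For $k>100$ choose $t$ with $1.1^t<k\le1.1^{t+1}$ and let $p=\lfloor1.1^t\rfloor$. Then $p<k$ and $p-1>k/1.1-2\ge\frac78(k+1)$. Hence
\[
r_k\le r_p\qquad\text{and}\qquad d_k\ge(p-1)\,r_p\ge\tfrac78(k+1)\,r_p.
\]
The bounds~\eqref{eq:free} hold with zero, one or two free rays. The first of them gives (b), because $\frac78\sqrt3>1$. Now let $j<k$. If $j<p$, then $d_j-d_k\ge r_j+r_p\ge r_j+r_k$. If $j\ge p$, then $r_j\le r_p$, and by the second bound the left side of~\eqref{eq:pair} is at least $\frac{49}{16}r_p^2\ge r_k(2r_j+r_k)$. In both cases $B_j$ and $B_k$ have disjoint interiors.
\end{proof}

\end{document}
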